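\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\bC{\mathbf C}\def\cC{\mathcal C}\def\cB{\mathcal B}\def\cR{\mathcal R}
\def\cE{\mathcal E}\def\cQ{\mathcal Q}
\def\sL{\mathscr L}\def\sA{\mathscr A}
\def\dif{\mathrm d}\def\bd{\mathbf d}\def\e{\mathrm e}\def\ii{\mathrm i}
\def\eps{\varepsilon}\def\p{\partial}\def\fm{\mathfrak m}
\allowdisplaybreaks

\title[Sharp averaging principle]{Sharp rate and sharp threshold in the averaging principle for SDEs with H\"older drifts driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

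\begin{abstract}
We study the strong averaging principle for SDEs with a rapidly oscillating $\beta$-H\"older drift, driven by a rotationally invariant $\alpha$-stable process. For all $\alpha\in(0,2)$ and $\beta\in(1-\frac\alpha2,1)$ we determine the exact rate of strong convergence, including a logarithmic correction in a critical case. The upper bound allows multiplicative noise, and the matching lower bound holds in every dimension. For $\beta=1-\frac\alpha2$ we prove pathwise uniqueness and convergence at an algebraic rate. For $\beta<1-\frac\alpha2$ and $d\ge2$ we show that strong convergence can fail, and that pathwise uniqueness can fail for a time-independent drift. Thus for $d\geq2$ the strong averaging principle holds in the class of $\beta$-H\"older drifts if and only if $\beta\ge1-\frac\alpha2$.
\end{abstract}

\maketitle

\section{Introduction}

The averaging method \cite{BM} replaces the equation $\dot y=\eps b(t,y)$, over times of order $1/\eps$, by the autonomous equation whose vector field is the time mean $\bar b$ of $b$. Khasminskii \cite{Kh} carried the method over to SDEs. After adding a rotationally invariant $\alpha$-stable noise $L$ and rescaling time, one has to compare the solutions of
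\begin{align}
\dif X^\eps_t&=b(t/\eps,X^\eps_t)\dif t+\sigma(t/\eps,X^\eps_{t-})\dif L_t,& X^\eps_0&=x_0\in\R^d,\label{eq}\\
\dif\bar X_t&=\bar b(\bar X_t)\dif t+\bar\sigma(\bar X_{t-})\dif L_t,&\bar X_0&=x_0.\label{av}
\end{align}
If the drift is $\beta$-H\"older with $\beta>1-\frac\alpha2$, and $\sigma$ is Lipschitz and nondegenerate, these equations are strongly well posed; see Priola \cite{Pr} and \cite{CSZ,CZZ}.

The closest work to ours is that of Cheng, Hao and Zhang \cite{CHZ}. Put
\[
a:=\alpha\vee1,\qquad \kappa:=a-\tfrac\alpha2=\tfrac\alpha2\vee(1-\tfrac\alpha2).
\]
Suppose that the time means of $b$ converge to $\bar b$ in the Besov--H\"older space $\bC^\gamma$, $\gamma\le\beta$, at speed $\ell_1$. For $\beta>1-\frac\alpha2$, \cite[Theorem 2.3]{CHZ} bounds the contribution of the drift to the strong error by the power of $\ell_1(T/\eps)$ with exponent
\begin{equation}\label{old}
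\frac{\alpha\wedge1}{\alpha\wedge1+\big[(\kappa-\gamma)\vee(2-\frac{3\alpha}2-\beta)+\iota\big]_+},\qquad \iota>0.
\end{equation}
For $\alpha\le1$ that theorem requires $\sigma$ to be a multiple of the identity. The exponent \eqref{old} is shown there to be optimal when it equals $1$, which never happens for $\alpha\le\frac23$. For Brownian noise see \cite{CHR,RSX}. The recent papers \cite{LuZh,SW,YY} deal with a different problem, in which the fast variable solves an ergodic SDE.

We prove three things.
\begin{itemize}
\item For $\beta>1-\frac\alpha2$ the exact exponent is
\begin{equation}\label{new}
\frac{\beta+\frac\alpha2}{\beta+\frac\alpha2+(\kappa-\gamma)_+},
\end{equation}
with an unavoidable factor $\sqrt{\log}$ when $\gamma=\kappa$. Multiplicative noise is allowed for every $\alpha\in(0,2)$. Since $\beta+\frac\alpha2>1$, \eqref{new} exceeds \eqref{old} whenever \eqref{old} is less than $1$.
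\item For $\beta=1-\frac\alpha2$, pathwise uniqueness and an algebraic strong rate still hold.
\item For $\beta<1-\frac\alpha2$ and $d\ge2$, the family $X^\eps$ need not converge in probability.
\end{itemize}
To our knowledge, the last two statements are new already as statements on pathwise uniqueness for \eqref{av}. Figure \ref{fig} shows the outcome for time-periodic drifts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
\fill[blue!15] (0,1)--(1,.5)--(2,1)--cycle;
\fill[green!20] (1,.5)--(2,0)--(2,1)--cycle;
\fill[red!10] (0,0)--(2,0)--(0,1)--cycle;
\draw[->] (0,0)--(2.15,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,1.12) node[above]{$\beta$};
\draw[thick] (0,1)--(2,0); \draw[dashed] (1,.5)--(2,1);
\node[below] at (1,0){$1$};\node[below] at (2,0){$2$};\node[left] at (0,1){$1$};
\node at (1,.8){$\eps$};\node at (1.65,.5){$\eps^{1/2+\beta/\alpha}$};
\node at (.65,.2){\small may fail if $d\ge2$};
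\end{tikzpicture}
\caption{Above the line $\beta=1-\frac\alpha2$: the optimal strong rate for time-periodic drifts, which is $\eps\sqrt{\log(1/\eps)}$ on the dashed line. Below it the strong averaging principle may fail.}\label{fig}
\end{figure}

One mechanism lies behind all three results. A wave $\xi^{-\beta}\cos(\xi x-\xi^at)$ in the drift has a time primitive of size $\xi^{\gamma-\beta-a}$ in $\bC^\gamma$, and it can displace the solution by a martingale of size $\xi^{-\beta-\alpha/2}$. Eliminating $\xi$ gives \eqref{new}. The displacement exceeds the wavelength exactly when $\beta<1-\frac\alpha2$.

From \cite{CHZ} we take the use of Zvonkin's transform \cite{Zv}, of a Krylov-type estimate in a negative norm, and of It\^o's formula for the time primitive of $b-\bar b$. We add two ingredients. First, we \emph{compose} Zvonkin's map with the classical near-identity change of variables of averaging theory, cut off in frequency. This removes the term $2-\frac{3\alpha}2-\beta$ from \eqref{old}. Second, we prove the Krylov-type estimate at the exact index $-\frac\alpha2$, with square summation over frequencies.

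The counterexample uses a cascade of alternating shears whose displacements are of central limit size. This idea is due to Hess-Childs and Rowan \cite{HR}, who proved sharp nonuniqueness for Brownian and fractional Brownian noise with random time-dependent drifts; see also \cite{CoHR,LuoZ}. Here the averaged drift must be time-independent. We place the shears in disjoint annuli, and the transience of $L$ serves as a clock.

Section \ref{s2} states the results and Section \ref{s3} collects preliminaries. Section \ref{s4} contains the Schauder and Krylov-type estimates. The main theorems are proved in Section \ref{s5}.

\medskip\noindent{\bf Notations.} We fix $T>0$. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants $C,c>0$ may change from line to line. We set $\bd_zw(x):=w(x+z)-w(x)$, and $\|\cdot\|_\infty$ is the supremum over $[0,T]\times\R^d$. The space $\bC^s$ is $B^s_{\infty,\infty}(\R^d)$ for every $s\in\R$.

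\section{Statement of main results}\label{s2}

Let $\alpha\in(0,2)$, $\beta\in(0,1)$ and $\E\e^{\ii\xi\cdot L_t}=\e^{-t|\xi|^\alpha}$. Let $\Xi$ be the class of functions $\ell:(0,\infty)\to[0,\infty)$ such that $t\ell(t)$ is nondecreasing and $\ell(t)\to0$ as $t\to\infty$. We use the hypotheses of \cite{CHZ}.
\begin{itemize}
\item[\bf(H)] The pair $(b,\sigma)$ is Borel, and for some $\Lambda\geq1$ and all $t,x,y,\xi$,
\[
\|b(t)\|_{\bC^\beta}\le\Lambda,\quad \Lambda^{-1}|\xi|\le|\sigma(t,x)\xi|\le\Lambda|\xi|,\quad|\sigma(t,x)-\sigma(t,y)|\le\Lambda|x-y|.
\]
\item[\bf(A)] The time-independent pair $(\bar b,\bar\sigma)$ satisfies {\bf(H)}, and there are $\gamma\le\beta$ and $\ell_1,\ell_2\in\Xi$ such that for all $t>0$,
\[
\Big\|\frac1t\int_0^t(b(s)-\bar b)\dif s\Big\|_{\bC^\gamma}\le\ell_1(t),\qquad
\Big\|\frac1t\int_0^t|\sigma(s)-\bar\sigma|^2\dif s\Big\|_{\bC^1}\le\ell_2(t).
\]
\end{itemize}
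Put $\Theta:=(d,\alpha,\beta,\gamma,\Lambda,T)$, and define $\omega(0):=0$ and
\[
\omega(\delta):=\begin{cases}
\delta,&\gamma>\kappa,\\
\delta\sqrt{\log(\e+1/\delta)},&\gamma=\kappa,\\
\delta^{\frac{\beta+\alpha/2}{a+\beta-\gamma}},&\gamma<\kappa.
\end{cases}
\]

\begin{theorem}\label{T1}
Let $\beta\in(1-\frac\alpha2,1)$ and assume {\bf(H)} and {\bf(A)}. For $p\in(0,\alpha)$ there is $C=C(\Theta,p)$ such that for all $\eps>0$ and $x_0\in\R^d$,
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p\le C\Big[\omega\big(\ell_1(T/\eps)\big)^p+\ell_2(T/\eps)^{p/2}\Big].
\]
If $\sigma=\bar\sigma$ is a constant matrix, this holds for all $p>0$, with $\ell_2=0$.
\end{theorem}

The function $\omega$ cannot be improved for any value of the parameters.

\begin{theorem}\label{T2}
Let $d\ge1$, $\beta\in(1-\frac\alpha2,1)$, and let $\sigma=\bar\sigma$ be the identity.
\begin{itemize}
\item[(i)] For every $\gamma\le\beta$ and every positive $\ell_1\in\Xi$, there are $b,\bar b$ satisfying {\bf(H)} and {\bf(A)}, a constant $c>0$ and a sequence $\eps\to0$ along which
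\begin{equation}\label{low}
\P\Big(\sup_{t\le T}|X^\eps_t-\bar X_t|\ge c\,\omega\big(\ell_1(T/\eps)\big)\Big)\ge c.
\end{equation}
\item[(ii)] If $\beta\le\frac\alpha2$, there is $b(t,x)=b_0(x)\cos t$ with $b_0\in\bC^\beta$ for which \eqref{low} holds for all small $\eps$, with $\bar b=0$, $\gamma=\beta$ and $\ell_1(t)=C/t$.
\end{itemize}
\end{theorem}

\begin{example}
The term $\ell_2^{p/2}$ and the condition $p<\alpha$ are also sharp. Let $b=0$ and let $\sigma(t)$ be $1+(1+t)^{-r/2}$ times the identity, with $0<r<1$. Then {\bf(A)} holds with $\ell_2(t)=Ct^{-r}$. The difference $X_T^\eps-\bar X_T$ has the law of $c_\eps L_1$, where $c_\eps^\alpha=\int_0^T(1+s/\eps)^{-r\alpha/2}\dif s\asymp\eps^{r\alpha/2}$.
\end{example}

\begin{remark}
(1) A time-periodic $b$ satisfies {\bf(A)} with $\gamma=\beta$ and $\ell_1(t)=C/t$. This gives Figure \ref{fig}. In particular, for $\alpha\le1$ the rate $\eps$ holds for all $\beta>1-\frac\alpha2$, whereas \eqref{old} gives it only for $\beta>2-\frac{3\alpha}2$.

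(2) Let $b(t,x)=f(x,Y_t)$ with $Y$ independent of $L$, and let {\bf(A)} hold almost surely with a random $\ell_1$ and with $\sigma=\bar\sigma$. Since $C$ depends only on $(\Theta,p)$, conditioning on $Y$ gives the bound $C\,\E\,\omega(\ell_1(T/\eps))^p$. This improves the slow-fast result \cite[Theorem 2.7]{CHZ}.
\end{remark}

The next two theorems locate the threshold for strong convergence.

\begin{theorem}\label{T3}
Let $\beta=1-\frac\alpha2$. Under {\bf(H)}, equation \eqref{eq} has a pathwise unique strong solution. If also {\bf(A)} holds, then for $p\in(0,\alpha)$ there are $C,c>0$, depending on $(\Theta,p)$, such that
\[
\E\sup_{t\le T}|X^\eps_t-\bar X_t|^p\le C\big(\ell_1(T/\eps)+\ell_2(T/\eps)\big)^c.
\]
\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge2$, $0<\beta<1-\frac\alpha2$, $x_0=0$, and let $\sigma=\bar\sigma$ be the identity. There are $b,\bar b$ satisfying {\bf(H)} and {\bf(A)} with $\gamma=\beta$ and $\ell_1(t)=C/t$, with $b$ Lipschitz in $x$ locally uniformly in $t$, such that the following holds. For some $t_*\in(0,T]$, $c>0$ and $\eps_n\to0$,
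\begin{equation}\label{fail}
\P\big(|X^{\eps_n}_{t_*}-X^{\eps_{n+1}}_{t_*}|\ge c\big)\ge\tfrac12\quad\text{for all large }n.
\end{equation}
In particular $X^\eps$ has no limit in probability. Moreover, pathwise uniqueness fails for \eqref{av}.
\end{theorem}

\begin{remark}
For $\beta>1-\alpha$ the marginal laws still converge, by \cite[Theorem 2.9]{CHZ}. In dimension one, pathwise uniqueness persists below $1-\frac\alpha2$ in many cases \cite{TTW,ABM}, and we do not treat that range. We also do not determine the best exponent $c$ in Theorem \ref{T3}.
\end{remark}

\section{Preliminaries}\label{s3}

\subsection{Besov spaces}
Let $(\cR_j)_{j\ge-1}$ be the Littlewood--Paley blocks in $x$, and let $S_n:=\sum_{j\le n}\cR_j$. For $j\ge0$ the spectrum of $\cR_jg$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. For functions on $[0,T]\times\R^d$ define
\[
\|g\|_{\cC^s}:=\sup_j2^{js}\|\cR_jg\|_\infty,\qquad
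\|g\|_{\cB^s}:=\Big(\sum_j2^{2js}\|\cR_jg\|_\infty^2\Big)^{1/2}.
\]
Thus $\cC^s=L^\infty([0,T];\bC^s)$, and $\cC^{s'}\subset\cB^s\subset\cC^s$ for $s'>s$. We use the following standard estimates \cite[Chapter 2]{BCD}:
\begin{gather}
\|\varphi g\|_{\cC^s}\lesssim\|\varphi\|_{\cC^r}\|g\|_{\cC^s},\qquad -r<s\le r,\label{prod}\\
\|g\|_\infty^2+\int_{\R^d}\|\bd_zg\|_\infty^2\frac{\dif z}{|z|^{d+\alpha}}\lesssim\|g\|_{\cB^{\alpha/2}}^2.\label{diff}
\end{gather}
By \cite[Lemma 2.3]{CZZ}, for $r\in(0,1)$ and $s\in(-r,0)$ the commutator $[\cR_j,\varphi]g$ is bounded by $C2^{-j(r+s)}\|\varphi\|_{\cC^r}\|g\|_{\cC^s}$, and also by $C2^{-jr}\|\varphi\|_{\cC^r}\|g\|_\infty$. Hence
\begin{equation}\label{comm}
\|[\cR_j,\varphi]g\|_\infty\lesssim2^{-j\vartheta}\|\varphi\|_{\cC^r}\|g\|_{\cC^s}\qquad\text{if }\vartheta\le r,\ s>\vartheta_+-r.
\end{equation}

\begin{lemma}\label{interp}
If a linear map $S$ is bounded from $\cC^s$ to $\cC^{s+m}$ for $s=s_0\pm\iota$, where $\iota>0$, then it is bounded from $\cB^{s_0}$ to $\cB^{s_0+m}$. In particular, \eqref{prod} holds with $\cB^s$ in place of $\cC^s$ when $|s|<r$.
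\end{lemma}
\begin{proof}
The two bounds give $2^{i(s_0+m)}\|\cR_iS\cR_jg\|_\infty\lesssim2^{-\iota|i-j|}2^{js_0}\|\cR_jg\|_\infty$. Sum over $j$ and use Young's inequality in $\ell^2$.
\end{proof}

\subsection{$\alpha$-stable processes}
Let $\nu(\dif z)=c_{d,\alpha}|z|^{-d-\alpha}\dif z$ be the L\'evy measure of $L$, let $N$ be its jump measure, and let $\widetilde N$ be the compensated measure. Then $\dif L=\int_{|z|\le1}z\widetilde N+\int_{|z|>1}zN$. For predictable $J$, the inequalities of Lenglart \cite{Le} and Kunita \cite[Theorem 4.4.23]{Ap} give, for $p>0$,
\begin{equation}\label{BDG}
\E\sup_{t\le T}\Big|\int_0^t\!\!\int J\,\dif\widetilde N\Big|^p\lesssim\E\Big(\int_0^T\!\!\int|J|^2\dif\nu\dif s\Big)^{p/2}+1_{\{p>2\}}\E\int_0^T\!\!\int|J|^p\dif\nu\dif s.
\end{equation}
For predictable $\rho\ge0$ and $p<\alpha$,
\begin{equation}\label{big}
\E\Big(\int_0^T\!\!\int_{|z|>1}\rho_s|z|N(\dif s,\dif z)\Big)^p\lesssim\E\int_0^T\rho_s^p\dif s.
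\end{equation}
This follows from subadditivity if $p\le1$, and from compensation and the Burkholder--Davis--Gundy inequality if $1<p<2$.

For a matrix $A$ and a pair $(b,\sigma)$ satisfying {\bf(H)}, put
\[
\sL_Aw:=\frac12\int(\bd_{Az}w+\bd_{-Az}w)\,\nu(\dif z),\qquad
\sA w(t,x):=\sL_{\sigma(t,x)}w(t,x)+b\cdot\nabla w(t,x).
\]
Let $X$ solve $\dif X_t=b(t,X_t)\dif t+\sigma(t,X_{t-})\dif L_t$. Suppose that $w\in\cC^s$ for some $s>a$, and that $\p_tw\in\cC^\iota$ for some $\iota>0$. By mollification, It\^o's formula holds in the form
\begin{equation}\label{ito}
\dif w(t,X_t)=(\p_t+\sA)w(t,X_t)\dif t+\int\bd_{\sigma(t,X_{t-})z}w(t,X_{t-})\widetilde N(\dif t,\dif z).
\end{equation}

Let $\mathcal M$ be the compact set of matrices with $\Lambda^{-1}|\xi|\le|A\xi|\le\Lambda|\xi|$ for all $\xi$. A change of variables gives
\begin{equation}\label{ker}
\sL_Aw=\frac12\int(\bd_zw+\bd_{-z}w)\frac{\mathsf k(A,z/|z|)}{|z|^{d+\alpha}}\dif z,\qquad
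\mathsf k(A,e):=\frac{c_{d,\alpha}}{|\det A|\,|A^{-1}e|^{d+\alpha}},
\end{equation}
and $\mathsf k\asymp1$ on $\mathcal M$.

\begin{lemma}\label{gen}
\begin{itemize}
\item[(i)] On $\mathcal M$ we have $\sL_A=\sum_m\varphi_m(A)T_m$. The $T_m$ are translation invariant, $\|T_m\cR_jw\|_\infty\le c_m2^{j\alpha}\|\cR_jw\|_\infty$, and $\sum_mc_m(\|\varphi_m\|_\infty+\|\nabla\varphi_m\|_\infty)<\infty$.
\item[(ii)] For $A,A'\in\mathcal M$,
\[
\|(\sL_A-\sL_{A'})w\|_\infty+\Big\|\int_{|z|>1}(\bd_{Az}w-\bd_{A'z}w)\nu(\dif z)\Big\|_\infty\lesssim|A-A'|\,\|w\|_{\cC^{1+\alpha/2}}.
\]
\item[(iii)] If $\beta>1-\frac\alpha2$, then $\|\sA w\|_{\cB^{-\alpha/2}}\lesssim\|w\|_{\cB^\kappa}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Multiply $\mathsf k$ by a smooth cutoff in $A$ which equals $1$ on $\mathcal M$ and has compact support in the invertible matrices. Expand the product in a Fourier series in $A$ on a large cube. This gives $\mathsf k(A,e)=\sum_m\varphi_m(A)\mathsf k_m(e)$ on $\mathcal M$, where the $\varphi_m$ are exponentials and $\sup|\mathsf k_m|$ decays faster than any power of $|m|$. Define $T_m$ by \eqref{ker} with $\mathsf k_m$ in place of $\mathsf k$. The bound on $T_m$ follows from $|(\bd_z+\bd_{-z})\cR_jw|\lesssim(1\wedge2^{2j}|z|^2)\|\cR_jw\|_\infty$.

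(ii) The first term is controlled by (i), because $1+\frac\alpha2>\alpha$. The second term differs from the first by an integral over $|z|\le1$, whose symmetrized integrand is at most $C|A-A'||z|^{1+\alpha/2}\|w\|_{\cC^{1+\alpha/2}}$.

(iii) By (i) and Lemma \ref{interp}, the nonlocal part maps $\cB^{\alpha/2}$ to $\cB^{-\alpha/2}$. Since $|\kappa-1|\le1-\frac\alpha2<\beta$, the operator $b\cdot\nabla$ maps $\cB^\kappa$ to $\cB^{\kappa-1}\subset\cB^{-\alpha/2}$.
\end{proof}

\section{Schauder's estimate and a critical Krylov-type estimate}\label{s4}

Consider the backward equation, understood in time-integrated form,
\begin{equation}\label{pde}
\p_tw+\sA w-\lambda w+g=0,\qquad w(T)=0.
\end{equation}
The next theorem is essentially \cite[Theorem 2.1]{CHZ}, which extends \cite{CZZ,LZ,SX}. We include a short proof. Its first step uses the device of Li \cite{Li} of altering a positive kernel at low frequencies.

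\begin{theorem}\label{sch}
Assume {\bf(H)} and $\alpha+\beta>1$, and let $(1-\alpha-\beta)\vee(-1)<\vartheta\le\beta$. There are $\lambda_0,C$, depending on $d,\alpha,\beta,\vartheta,\Lambda$, such that for $\lambda\ge\lambda_0$ and $g\in\cC^\beta$, equation \eqref{pde} has a unique solution $w\in\cC^{\alpha+\beta}$, and
\begin{equation}\label{sch1}
(\lambda+2^{j\alpha})\|\cR_jw\|_\infty\le C2^{-j\vartheta}\|g\|_{\cC^\vartheta},\qquad j\ge-1.
\end{equation}
\end{theorem}
\begin{proof}
We first prove \eqref{sch1} for any solution $w\in\cC^{\alpha+\beta}$ of \eqref{pde} with $\sA$ replaced by $\sA+\mu\Delta$, uniformly in $\mu\ge0$.

Take an even Schwartz probability density $\phi$ with $\hat\phi$ supported in $\{|\xi|\le\frac14\}$, and set $\phi_j:=2^{jd}\phi(2^j\cdot)$. For small $c>0$, the kernel in \eqref{ker} stays nonnegative after subtracting $c2^{j\alpha}\phi_j$. For $j\ge0$ we have $\phi_j*\cR_jw=0$. Therefore
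\[
\sA\cR_jw=\sA_j\cR_jw-c2^{j\alpha}\cR_jw,
\]
where $\sA_j$ has drift $b$ and a nonnegative jump kernel bounded by $C|z|^{-d-\alpha}$. Apply $\cR_j$ to the equation and use the usual maximum principle for $\sA_j+\mu\Delta$. (To deal with spatial infinity, subtract a small multiple of $(1+|x|^2)^{\alpha/4}$.) For $j=-1$ use $\sA$ itself. For $\lambda\ge1$ we obtain
\[
(\lambda+2^{j\alpha})\|\cR_jw\|_\infty\lesssim\|\cR_jg\|_\infty+\|[\cR_j,\sA]w\|_\infty.
\]
By Lemma \ref{gen}(i),
\[
[\cR_j,\sA]w=[\cR_j,b]\cdot\nabla w+\sum_m[\cR_j,\varphi_m(\sigma)]T_mw.
\]
Use \eqref{comm} with $r=\beta$ for the first term, and with $r$ close to $1$ for the sum. This gives $\|[\cR_j,\sA]w\|_\infty\lesssim2^{-j\vartheta}\|w\|_{\cC^s}$ for any $s>\vartheta_++(1-\beta)\vee(\alpha-1)$. By the assumptions we may take $s\in(\vartheta,\vartheta+\alpha)$. Then
\[
\|w\|_{\cC^s}\lesssim\lambda^{-(\vartheta+\alpha-s)/\alpha}(\|g\|_{\cC^\vartheta}+\|w\|_{\cC^s}).
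\]
For large $\lambda$ the last term is absorbed, and \eqref{sch1} follows. So does uniqueness.

For existence, note that $\sA$ maps $\cC^{a+\beta}$ to $\cC^\beta$, and that $a<2$. Hence for $\mu>0$, Picard iteration with the heat semigroup gives a solution $w^\mu\in\cC^{a+\beta}$. By \eqref{sch1} with $\vartheta=\beta$, the $w^\mu$, $\mu\leq1$, are bounded in $\cC^{\alpha+\beta}$. The $\p_tw^\mu$ are then bounded in $\cC^{-2}$. So along a sequence $\mu\to0$, both $w^\mu$ and $\nabla w^\mu$ converge locally uniformly. Since $\alpha+\beta>a$, dominated convergence shows that the limit solves \eqref{pde}.
\end{proof}

The following estimate is the endpoint version of \cite[Lemma 4.5]{CHZ}.

\begin{lemma}\label{kry}
Assume {\bf(H)} with $\beta>1-\frac\alpha2$, and let $X$ be as in \eqref{ito}. For $p>0$ and $g\in\bigcup_{\iota>0}\cC^\iota$,
\[
\E\sup_{t\le T}\Big|\int_0^tg(s,X_s)\dif s\Big|^p\lesssim\|g\|_{\cB^{-\alpha/2}}^p.
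\]
\end{lemma}
\begin{proof}
Since $S_ng\to g$ uniformly, we may assume that $g$ has finitely many nonzero blocks. The index $-\frac\alpha2$ is an interior point of the range of $\vartheta$ in Theorem \ref{sch}. So for a fixed large $\lambda$, Lemma \ref{interp} shows that the solution of \eqref{pde} satisfies $\|w\|_{\cB^{\alpha/2}}\lesssim\|g\|_{\cB^{-\alpha/2}}$. By \eqref{ito},
\[
\int_0^tg(s,X_s)\dif s=w(0,X_0)-w(t,X_t)+\lambda\int_0^tw(s,X_s)\dif s+\int_0^t\!\!\int\bd_{\sigma z}w(s,X_{s-})\,\dif\widetilde N.
\]
Now use \eqref{BDG}, \eqref{ker} and \eqref{diff}.
\end{proof}

\section{Averaging principle}\label{s5}

\subsection{Proofs of Theorems \ref{T1} and \ref{T3}}
Let $(b,\sigma)$ and $(\bar b,\bar\sigma)$ be any two time-dependent pairs satisfying {\bf(H)}, with generators $\sA$ and $\bar\sA$. Let $X$ and $\bar X$ be corresponding solutions on one filtered space, with the same $L$ and the same starting point. Set
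\[
f:=b-\bar b,\qquad F(t):=\int_0^tf(s)\dif s,\qquad\Sigma(t):=\int_0^t|\sigma-\bar\sigma|^2(s)\dif s.
\]

\begin{proposition}\label{stab}
Let $\gamma\leq\beta$, $\|F\|_{\cC^\gamma}\le\delta_1$ and $\|\Sigma\|_{\cC^1}\le\delta_2$. With constants depending only on $(\Theta,p)$, the following hold.
\begin{itemize}
\item[(i)] If $\beta>1-\frac\alpha2$ and $p$ is as in Theorem \ref{T1}, then
\[
\E\sup_{t\le T}|X_t-\bar X_t|^p\lesssim\omega(\delta_1)^p+\delta_2^{p/2}.
\]
\item[(ii)] If $\beta=1-\frac\alpha2$ and $p<\alpha$, then $\E\sup_{t\le T}|X_t-\bar X_t|^p\lesssim(\delta_1+\delta_2)^c$ for some $c>0$.
\end{itemize}
\end{proposition}

Since $t\ell_i(t)$ is nondecreasing, the coefficients of \eqref{eq} and \eqref{av} satisfy these assumptions with $\delta_i=T\ell_i(T/\eps)$. So the proposition gives the estimates in Theorems \ref{T1} and \ref{T3}. Part (ii) with equal pairs gives pathwise uniqueness. Applied with $\gamma=0$ to the smooth drifts $S_nb$, it shows that their solutions form a Cauchy sequence, and the limit is a strong solution.

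\begin{proof}[Proof of Proposition \ref{stab}]
The left-hand sides are bounded by a constant, by \eqref{BDG} and \eqref{big}. So we may assume that $\delta_1$ is small and positive and, in case (ii), that $\delta_2\le1$.

\medskip\noindent{\it Step 1: the transformation.}
Let $\theta:=(\alpha+\beta-1)\wedge\frac{2+\alpha}4$. Then $\frac\alpha2<\theta<1$ in case (i), and $\theta=\frac\alpha2$ in case (ii). Theorem \ref{sch} with $\vartheta=\beta$ and a large $\lambda$ provides $u$ with
\begin{equation}\label{zv}
\p_tu+\bar\sA u-\lambda u+\bar b=0,\qquad\|u\|_{\cC^{1+\theta}}\lesssim1,\qquad\|\nabla u\|_\infty\le\tfrac12.
\end{equation}
In case (ii) let $G:=0$. In case (i) let
\[
G:=S_nF,\qquad\text{where }2^n\le\delta_1^{-1/(a+\beta-\gamma)}<2^{n+1}.
\]
Then, with $\delta_1$ small,
\begin{equation}\label{G1}
\begin{gathered}
\|G\|_{\cC^{\alpha+\beta}}\lesssim\delta_12^{n(\alpha+\beta-\gamma)}\le1,\\
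\|\nabla G\|_\infty\le C\delta_12^{n(1-\gamma)}\le C2^{-n\beta}\le\tfrac12.
\end{gathered}
\end{equation}
Since $a=\kappa+\frac\alpha2$, we also have
\begin{equation}\label{G2}
\begin{aligned}
\|G\|_{\cB^\kappa}&\lesssim\delta_1\Big(\sum_{j\le n+1}2^{2j(\kappa-\gamma)}\Big)^{1/2}\lesssim\omega(\delta_1),\\
\|f-\p_tG\|_{\cB^{-\alpha/2}}&\lesssim2^{-n(\beta+\alpha/2)}\asymp\delta_12^{n(\kappa-\gamma)}\lesssim\omega(\delta_1).
\end{aligned}
\end{equation}
Define
\[
\Phi:=x+u,\qquad\Psi:=x-G,\qquad Z_t:=\Phi(t,\Psi(t,X_t))-\Phi(t,\bar X_t).
\]
Then $Z_0=0$ and $|Z_t|\asymp|\Psi(t,X_t)-\bar X_t|$. In particular $|X_t-\bar X_t|\le2|Z_t|+\|G\|_\infty$.

\medskip\noindent{\it Step 2: the equation for $Z$.}
We suppress the time variable. Fix $x$ and put $y:=\Psi(x)$, $A:=\sigma(x)$ and $e(z):=\bd_{Az}G(x)$. Then $\Psi(x+Az)=y+Az-e(z)$, and so
\begin{gather*}
\sL_A(u\circ\Psi)(x)=\sL_Au(y)-\nabla u(y)\sL_AG(x)+\cQ,\\
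\cQ:=\int\big[u(y+Az-e(z))-u(y+Az)+\nabla u(y)e(z)\big]\nu(\dif z).
\end{gather*}
As $|e(z)|\lesssim|z|$, the last integrand is at most $C|e(z)|(1\wedge|z|^\theta)$. In case (i) we have $2\theta>\alpha$, so the Cauchy--Schwarz inequality and \eqref{diff} give $|\cQ|\lesssim\|G\|_{\cB^{\alpha/2}}$. In case (ii), $\cQ=0$.

Write $\Phi\circ\Psi=x+U$ with $U:=u\circ\Psi-G$. The chain rule and \eqref{zv}, evaluated at $y$, yield
\begin{gather*}
b+(\p_t+\sA)U=\nabla\Phi(y)\,g+\lambda u(y)+(\sL_A-\sL_{\bar\sigma(y)})u(y)+\cQ,\\
g:=(f-\p_tG)-\sA G+(\bar b-\bar b\circ\Psi).
\end{gather*}
Now take $x=X_{s-}$, $\bar x:=\bar X_{s-}$ and $\bar A:=\bar\sigma(\bar x)$. Apply \eqref{ito} to $U(t,X_t)$ and to $u(t,\bar X_t)$. We get
\begin{equation}\label{Z}
Z_t=V_t+\int_0^tB_s\dif s+\int_0^t\!\!\int J_s(z)\,\dif\widetilde N+\int_0^t\!\!\int_{|z|>1}K_s(z)\,\dif N,
\end{equation}
where
\begin{align*}
V_t&:=\int_0^t\big((\nabla\Phi\circ\Psi)\,g\big)(s,X_s)\dif s,\qquad K(z):=\Phi(y+Az)-\Phi(y+\bar Az),\\
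J(z)&:=\big[\Phi(y+Az-e(z))-\Phi(y+Az)\big]+\big[\bd_{\bar Az}u(y)-\bd_{\bar Az}u(\bar x)\big]+1_{\{|z|\le1\}}K(z),\\
B&:=\lambda(u(y)-u(\bar x))+(\sL_A-\sL_{\bar\sigma(y)})u(y)+\cQ-\int_{|z|>1}(\bd_{Az}u-\bd_{\bar Az}u)(y)\,\nu(\dif z).
\end{align*}
Put
\[
\varsigma_s:=|\sigma-\bar\sigma|(s,X_{s-}),\qquad\rho_s:=|Z_{s-}|+\|G\|_{\cB^{\alpha/2}}+\varsigma_s.
\]
Then $|A-\bar A|+|A-\bar\sigma(y)|\lesssim\rho$. With Lemma \ref{gen}(ii) this gives
\begin{equation}\label{BK}
|B|\lesssim\rho,\qquad|K(z)|\lesssim\rho|z|,\qquad|J(z)|\lesssim\rho.
\end{equation}
If $\sigma=\bar\sigma$ is constant, then $K=0$ and $\varsigma=0$. The first bracket in $J$ is at most $\frac32|e(z)|$. For the second we have
\begin{equation}\label{second}
|\bd_{\bar Az}u(y)-\bd_{\bar Az}u(\bar x)|\lesssim\min\big\{|y-\bar x|(1\wedge|z|^\theta),\ |y-\bar x|^\theta|z|\big\}.
\end{equation}
Finally, set
\[
\fm(t):=\E\sup_{s\le t}|Z_s|^p<\infty,\qquad
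\cE:=\E\sup_{t\le T}|V_t|^p+\|G\|_{\cB^{\alpha/2}}^p+\E\Big(\int_0^T\varsigma_s^2\dif s\Big)^{p/2}.
\]

\medskip\noindent{\it Step 3: case (i).}
By \eqref{diff}, \eqref{second} and $2\theta>\alpha$, we have $\int|J|^2\dif\nu\lesssim\rho^2$. Apply \eqref{BDG} and \eqref{big} to \eqref{Z} on $[t,t+\tau]$, and use \eqref{BK}. This gives
\[
\fm(t+\tau)\le C(\fm(t)+\cE)+C(\tau^{p/2}+\tau)\fm(t+\tau).
\]
Taking $\tau$ small and iterating, we obtain $\fm(T)\lesssim\cE$. It remains to bound $\cE$.

We claim that
\begin{equation}\label{comp}
\|\bar b-\bar b\circ\Psi\|_{\cC^{\beta-1}}\lesssim\|G\|_{\cC^{\alpha/2}}.
\end{equation}
Put $\Psi_r:=x-rG$. For $\bar b$ smooth in $x$,
\[
\bar b-\bar b\circ\Psi=\int_0^1\nabla(\bar b\circ\Psi_r)\,(I-r\nabla G)^{-1}G\,\dif r.
\]
By \eqref{G1}, $\bar b\circ\Psi_r$ is bounded in $\cC^\beta$, and $(I-r\nabla G)^{-1}$ is bounded in $\cC^{\alpha/2}$. Since $\frac\alpha2>1-\beta$, \eqref{prod} gives \eqref{comp}. The general case follows by mollifying $\bar b$.

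Now $\cC^{\beta-1}\subset\cB^{-\alpha/2}$. So \eqref{G2}, \eqref{comp} and Lemma \ref{gen}(iii) give $\|g\|_{\cB^{-\alpha/2}}\lesssim\omega(\delta_1)$. The function $\nabla\Phi\circ\Psi$ is bounded in $\cC^\theta$ with $\theta>\frac\alpha2$. Hence Lemmas \ref{interp} and \ref{kry} yield
\[
\E\sup_{t\le T}|V_t|^p\lesssim\omega(\delta_1)^p.
\]
Next apply \eqref{ito} to $S_k\Sigma$ and use Lemmas \ref{gen}(iii) and \ref{kry}. Since $\kappa<1$,
\[
\E\int_0^TS_k(|\sigma-\bar\sigma|^2)(s,X_s)\dif s=\E S_k\Sigma(T,X_T)-\E\int_0^T\sA S_k\Sigma(s,X_s)\dif s\lesssim\|\Sigma\|_{\cB^\kappa}\lesssim\delta_2.
\]
Letting $k\to\infty$ gives $\E\int_0^T\varsigma_s^2\dif s\lesssim\delta_2$. Either $p<2$ or $\varsigma=0$, so Jensen's inequality gives $\cE\lesssim\omega(\delta_1)^p+\delta_2^{p/2}$. This proves (i).

\medskip\noindent{\it Step 4: case (ii).}
Here $V_t=\int_0^t(\nabla\Phi\,f)(s,X_s)\dif s$. By interpolation, $\|F\|_\infty\lesssim\delta_1^c$. Also $\nabla\Phi$ is H\"older continuous in $(t,x)$, because $u$ is Lipschitz in $t$ and bounded in $\cC^{1+\theta}$. On each interval $[s_i,s_{i+1}]$ of a grid of mesh $\tau$, replace the integrand by $\nabla\Phi(s_i,X_{s_i})f(s,X_{s_i})$. Separating small and large jumps shows that $\E(1\wedge|X_s-X_{s_i}|)\lesssim\tau^{1/2}$. Hence
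\[
\E\sup_{t\le T}|V_t|\lesssim\delta_1^c/\tau+\tau^c.
\]
In the same way $\E\int_0^T\varsigma_s^2\dif s\lesssim\delta_2/\tau+\tau^c$. We optimize in $\tau$ and recall that $V$ is bounded. This gives $\cE\lesssim\cE_0:=(\delta_1+\delta_2)^c$ for some $c>0$.

Let $\eta\in(0,\frac12]$. Use the first bound in \eqref{second} for $|z|\ge\eta$ and the second for $|z|<\eta$. Since $r^\alpha\eta^{2-\alpha}\le r^2+\eta^2$ for $r\geq0$,
\[
\int|J|^2\dif\nu\lesssim\rho^2+|Z_{s-}|^2\log(1/\eta)+\eta^2.
\]
As in Step 3, $\fm(t+\tau)\le C(\fm(t)+\cE_0+\eta^p)$ whenever $\tau\le c/\log(1/\eta)$. By iteration there is $T_0>0$, independent of $\eta$, such that
\[
\fm(t+s)\lesssim\eta^{-p/2}(\fm(t)+\cE_0+\eta^p),\qquad s\le T_0.
\]
Choose $\eta^p=\fm(t)+\cE_0$ if this is at most $2^{-p}$. Otherwise use that $\fm$ is bounded. In both cases $\fm(t+s)\lesssim(\fm(t)+\cE_0)^{1/2}$. After $\lceil T/T_0\rceil$ such steps we obtain (ii).
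\end{proof}

\subsection{Proof of Theorem \ref{T2}}
It suffices to treat $d=1$, since in general we can let the drift depend on, and act on, the first coordinate only. Put $\Gamma w(x):=\int|\bd_zw(x)|^2\nu(\dif z)$.

\begin{lemma}\label{lac}
There is a power $Q$ of $2$ such that for $w(x)=\sum_{j\ge1}c_j\cos(Q^jx+\phi_j)$ with $\sum_j c_j^2Q^{j\alpha}<\infty$, we have $\Gamma w(x)\asymp\sum_jc_j^2Q^{j\alpha}$ uniformly in $x$ and in the phases.
\end{lemma}
\begin{proof}
The periodic function $\phi\mapsto\int(\cos(\phi+z)-\cos\phi)^2\nu(\dif z)$ is continuous and positive. By scaling, the diagonal terms of $\Gamma w$ are comparable to $c_j^2Q^{j\alpha}$. Let $\iota:=\frac14(\alpha\wedge(2-\alpha))$ and $i<j$. The Cauchy--Schwarz inequality with weights $|z|^{\mp\iota}$ gives
\[
\int(2\wedge Q^i|z|)(2\wedge Q^j|z|)\nu(\dif z)\lesssim Q^{(i+j)\alpha/2}Q^{-\iota(j-i)}.
\]
So the off-diagonal terms sum to $O(Q^{-\iota})\sum_jc_j^2Q^{j\alpha}$. Take $Q$ large.
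\end{proof}

Suppose that on an interval $I=[t_1,t_2]$ we have $\dif X=(v+f(t,X))\dif t+\dif L$ with $v$ constant. Suppose also that $w=\sum_jc_j(t)\cos(Q^jx+\phi_j(t))$ solves
\[
\p_tw+v\p_xw+\Delta^{\alpha/2}w=f.
\]
By \eqref{ito},
\[
\int_If(s,X_s)\dif s=w(t_2,X_{t_2})-w(t_1,X_{t_1})-\int_I(f\p_xw)(s,X_s)\dif s-M,
\]
where $M:=\int_I\int\bd_zw(s,X_{s-})\dif\widetilde N$. Assume that, as a parameter $\delta$ tends to $0$,
\begin{gather}
\sup_{t\in I}\sum_jc_j(t)^2Q^{j\alpha}\lesssim\omega(\delta)^2\lesssim\int_I\sum_jc_j(t)^2Q^{j\alpha}\dif t,\label{c1}\\
\|w\|_\infty+\E\Big|\int_I(f\p_xw)(s,X_s)\dif s\Big|=o(\omega(\delta)).\label{c2}
\end{gather}
Then Lemma \ref{lac} and \eqref{BDG} give $\E M^2\gtrsim\omega(\delta)^2$ and $\E M^4\lesssim\omega(\delta)^4$. By the Paley--Zygmund inequality and \eqref{c2}, for small $\delta$,
\begin{equation}\label{c3}
\P\Big(\Big|\int_If(s,X_s)\dif s\Big|\ge c\,\omega(\delta)\Big)\ge c.
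\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
We first construct, for small $\delta$, a function $f_\delta$ with
\begin{equation}\label{fd}
\|f_\delta\|_{\cC^\beta}\lesssim1,\qquad\sup_{t\le T}\Big\|\int_0^tf_\delta(s)\dif s\Big\|_{\bC^\gamma}\lesssim\delta,
\end{equation}
for which \eqref{c3} holds with $v=1$ and $I=[0,T/4]$, whatever the initial law. If $\gamma>\kappa$, take $f_\delta\equiv\delta$. If $\gamma\le\kappa$, let $m$ be the largest integer with $Q^m\le\delta^{-1/(a+\beta-\gamma)}$, and put
\[
f_\delta(t,x):=\delta\sum_{j=1}^mQ^{j(a-\gamma)}\cos(Q^jx-Q^{ja}t).
\]
The $\bC^s$ norm of a lacunary series is comparable to the supremum of its amplitudes multiplied by $Q^{js}$. This gives \eqref{fd}.

On the $j$th wave, the operator $\p_t+\p_x+\Delta^{\alpha/2}$ acts by the factor $\ii(Q^j-Q^{ja})-Q^{j\alpha}$, whose modulus is comparable to $Q^{j\alpha}$. So we can take $w$ with constant amplitudes $c_j\asymp\delta Q^{j(\kappa-\gamma-\alpha/2)}$, $j\le m$. Then
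\[
\sum_jc_j^2Q^{j\alpha}\asymp\delta^2\sum_{j\le m}Q^{2j(\kappa-\gamma)}\asymp\omega(\delta)^2,
\]
which is \eqref{c1}. Moreover, $\sum_jc_j=o(\omega(\delta))$, both for $\gamma=\kappa$ and for $\gamma<\kappa$, and
\[
\|f_\delta\|_\infty\|\p_xw\|_\infty\lesssim Q^{-m\beta}\,\omega(\delta)Q^{m(1-\alpha/2)}=o(\omega(\delta)).
\]
Thus \eqref{c2} and \eqref{c3} hold.

We now glue these functions into one drift. The infimum of $\ell_1$ over $[1,R]$ is at least $\ell_1(1)/R$, and it tends to $0$ as $R\to\infty$. So there are $T_n\ge2$ with $T_{n+1}\ge2T_n$ and $\ell_1(T_n)\le2\ell_1(t)$ for all $t\in[1,T_n]$. Let $\eps_n:=T/T_n$ and $\delta_n:=c_1\ell_1(T_n)$, with $c_1$ small. Define
\[
\tilde f_n(t):=f_{\delta_n}(t-\tfrac T2)1_{[\frac T2,\frac{3T}4)}(t)-f_{\delta_n}(t-\tfrac{3T}4)1_{[\frac{3T}4,T)}(t),
\]
and
\[
\bar b:=1,\qquad b(s,x):=1+\sum_n\tilde f_n(\eps_ns,x).
\]
The $n$th term is supported in $[T_n/2,T_n)$ and has time integral zero. So $\int_0^t(b-1)\dif s$ vanishes for $t$ outside these disjoint intervals. For $t$ in the $n$th interval, its $\bC^\gamma$ norm is at most $C\delta_n/\eps_n\le t\ell_1(t)$, provided $c_1$ is small enough. Hence {\bf(H)} and {\bf(A)} hold. The increment of $X^{\eps_n}-\bar X$ over $[\frac T2,\frac{3T}4]$ is $\int_0^{T/4} f_{\delta_n}(s,X^{\eps_n}_{T/2+s})\dif s$. So \eqref{c3} gives \eqref{low}.
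\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Here $\alpha>1$ and $\kappa=\frac\alpha2$. Let $b_0(x):=\sum_{j\ge1}Q^{-j\beta}\cos(Q^jx)$. Take $f=b_0(x)\cos(t/\eps)$, $v=0$, $I=[0,T]$ and $\delta=\eps$. Then $\phi_j=0$, and
\[
c_j(t)=Q^{-j\beta}\,\mathrm{Re}\frac{\e^{\ii t/\eps}}{\ii/\eps-Q^{j\alpha}}
\]
is a sinusoid with amplitude $\hat c_j\asymp Q^{-j\beta}/(\eps^{-1}+Q^{j\alpha})$. Splitting the sum at $Q^{j\alpha}=1/\eps$ gives $\sum_j\hat c_j^2Q^{j\alpha}\asymp\omega(\eps)^2$, and \eqref{c1} follows.

Fix $s\in(1-\beta,\frac\alpha2)$. Then $\|w\|_{\cC^s}\lesssim\eps\vee\eps^{1-(s-\beta)/\alpha}=o(\omega(\eps))$. Since $-\frac\alpha2\le-\beta<s-1<0$, \eqref{prod} gives
\[
\|f\p_xw\|_{\cB^{-\alpha/2}}\lesssim\|f\p_xw\|_{\cC^{s-1}}\lesssim\|w\|_{\cC^s}.
\]
So Lemma \ref{kry} yields \eqref{c2}, and \eqref{c3} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
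It suffices to treat $d=2$, since in general we can use the first two coordinates only. We begin with a contraction estimate.

\begin{lemma}\label{twist}
There is $c>0$ such that for every unit vector $v$, all $\phi\in\R$ and $|\mu|\le1$, and every Borel $\varphi:\R^2\to\mathbb C$ with $|\varphi|\le1$,
\[
\big|\E\big[\e^{\ii\mu I_\phi}\varphi(L_1)\big]\big|\le1-c\mu^2,\qquad I_\phi:=\int_0^1\cos(\phi+v\cdot L_s)\dif s.
\]
\end{lemma}
\begin{proof}
We have $|I_\phi|\le1$, and $\cos r\le1-r^2/4$ for $|r|\le2$. Using a conditionally independent copy of $I_\phi$ given $L_1$, we get
\[
|\E[\e^{\ii\mu I_\phi}\mid L_1]|^2\le1-\tfrac{\mu^2}2\mathrm{Var}(I_\phi\mid L_1).
\]
The function $\phi\mapsto\E\,\mathrm{Var}(I_\phi\mid L_1)$ is continuous, periodic and independent of $v$. So it suffices to show that it has no zero.

At a zero, $I_\phi$ would be a function of $L_1$. The reversed process $L_1-L_{(1-s)-}$ has the same law and the same endpoint as $L$. Hence $I_\phi=\int_0^1\cos(\phi+v\cdot(L_1-L_s))\dif s$ almost surely. Choose $y_0\ne0$ with $\cos(\phi+y_0)\ne\cos\phi$. With positive probability, $v\cdot L$ is uniformly as close as we wish to $y_01_{[r,1]}$ for some $r\le\frac14$. For such a step function the two integrals differ by $(1-2r)(\cos(\phi+y_0)-\cos\phi)$. This is a contradiction.
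\end{proof}

\noindent{\it Step 1: the drift.}
Fix $\beta'\in(\beta,1-\frac\alpha2)$ and put $h:=\beta'+\frac\alpha2<1$. Choose $0<\eta<\min\{1-h,\frac{\beta'}3,\frac\alpha2\}$. Define
\[
\xi_j:=\exp\big((h+\eta)^{-j}\big),\qquad r_k:=2^{-k^2},\qquad t_j:=r_{4j+4}^\alpha,\qquad\tau_j:=r_{4j+2}^\alpha.
\]
Then $\xi_{j-1}=\xi_j^{h+\eta}$. Every fixed power of $j$ or of $1/r_{4j+5}$ is $\xi_j^{o(1)}$ as $j\to\infty$.

Take smooth functions $0\le\chi_j\le1$ that are supported in $\{r_{4j+3}\le|x|\le r_{4j+1}\}$, equal $1$ on $\{2r_{4j+3}\le|x|\le r_{4j+1}/2\}$, and satisfy $\|\nabla\chi_j\|_\infty\lesssim1/r_{4j+3}$. Let $v_j:=(1,0)$ for even $j$ and $v_j:=(0,1)$ for odd $j$. Set
\[
b_j(x):=\xi_j^{-\beta'}\chi_j(x)\cos(\xi_jv_{j+1}\cdot x)\,v_j,\qquad\bar b:=\sum_{j\ge1}b_j,\qquad b(t,x):=\sum_{1\le j\le t}b_j(x).
\]
We have $\|b_j\|_{\bC^\beta}\lesssim\xi_j^{\beta-\beta'}$, so $\int_0^\infty\|b(t)-\bar b\|_{\bC^\beta}\dif t<\infty$. Thus $b$ and $\bar b$ satisfy the stated hypotheses. Let $\eps_n:=t_n/n$. The drift $b(t/\eps_n)$ contains only terms $b_j$ with $j<n$ when $t<t_n$. It contains all $b_j$ with $j\le n$ when $t\ge t_n$.

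In what follows $j_0$ is a large integer, independent of $n>j_0$, and $t_*:=t_{j_0}\le T$. We write $I_j:=[t_j,t_{j-1}]$, so that time increases as $j$ decreases.

\medskip\noindent{\it Step 2: only one shear acts at a time.}
Let
\[
E_k:=\Big\{\sup_{t\le2r_k^\alpha}|L_t|\le\tfrac14r_{k-1},\quad\inf_{t\ge r_k^\alpha}|L_t|\ge4r_{k+1}\Big\}.
\]
We have $\P(\sup_{t\le1}|L_t|>R)\lesssim R^{-\alpha}$. Also, the Green function $|x|^{\alpha-2}$ of $L$ is excessive, so
\[
\P\big(\inf_{t\ge1}|L_t|<r\big)\le r^{2-\alpha}\E|L_1|^{\alpha-2}\lesssim r^{2-\alpha}.
\]
By scaling, $\sum_k\P(E_k^c)<\infty$.

Define adapted processes $Y^n$ on $[0,t_*]$ by $Y^n=0$ on $[0,t_n]$ and
\[
\dot Y^n=b_j(L+Y^n)\quad\text{on }I_j,\quad j_0<j\le n.
\]
On $I_j$ we have $|Y^n|\le\sum_{i\ge j}\xi_i^{-\beta'}\le r_{4j+5}$. Hence on $E:=\bigcap_{k\ge4j_0}E_k$,
\[
3r_{4j+5}\le|L+Y^n|\le\tfrac12r_{4j-1}\quad\text{on }I_j,\qquad|L|\le\tfrac14r_{4n+3}\quad\text{on }[0,t_n].
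\]
In the first region all $b_i$ with $i\ne j$ vanish. In the second region all $b_i$ with $i\le n$ vanish. By uniqueness for Lipschitz ODEs,
\[
X^{\eps_n}=L+Y^n\quad\text{on }[0,t_*],\text{ on the event }E.
\]
Moreover, on $E$ we have $\chi_j(L)=1$ throughout $[\tau_j,2\tau_j]\subset I_j$.

\medskip\noindent{\it Step 3: the displacement during $I_j$.}
For $t\in I_j$ let
\[
\zeta_j(t):=\xi_j^{-\beta'}\int_{t_j}^t\chi_j(L_s)\e^{\ii\xi_jv_{j+1}\cdot L_s}\dif s.
\]
By Lemma \ref{interp}, $\|\chi_j\e^{\ii\xi_jv_{j+1}\cdot x}\|_{\cB^{-\alpha/2}}\lesssim r_{4j+3}^{-1}\xi_j^{-\alpha/2}$. Apply Lemma \ref{kry} to $L$ itself, whose zero drift satisfies {\bf(H)} for every exponent. It shows that the events $F_j:=\{\sup_{I_j}|\zeta_j|\le\xi_j^{\eta-h}\}$ satisfy $\sum_j\P(F_j^c)<\infty$. So for large $j_0$, the event $\Omega_0:=E\cap\bigcap_{j>j_0}F_j$ has probability at least $\frac34$.

Write $Y=Y^n$ and $m_j:=\sup_{t\le t_{j-1}}|Y_t|$, and let $j_0<j\le n$. On $I_j$ the coordinate $v_{j+1}\cdot Y$ is constant. Replacing $\chi_j(L+Y)$ by $\chi_j(L)$ gives
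\begin{equation}\label{disp}
\Big|v_j\cdot(Y_t-Y_{t_j})-\mathrm{Re}\big(\e^{\ii\xi_jv_{j+1}\cdot Y_{t_j}}\zeta_j(t)\big)\Big|\le\xi_j^{-\beta'}\|\nabla\chi_j\|_\infty m_j\le\tfrac14\xi_j^{\eta-\beta'}m_j.
\end{equation}
On $\Omega_0$ this implies $m_j\le2m_{j+1}+2\xi_j^{\eta-h}$. As $m_{n+1}=0$, downward induction gives $m_j\le4\xi_j^{\eta-h}$. So on $\Omega_0$, the right-hand side of \eqref{disp} is at most $\xi_j^{3\eta-\beta'}/\xi_{j-1}$.

Now let $D:=Y^{n+1}-Y^n$. Define $A_{n+1}:=1$ and
\[
A_j:=\e^{\ii\xi_jv_{j+1}\cdot Y^{n+1}_{t_j}}-\e^{\ii\xi_jv_{j+1}\cdot Y^n_{t_j}},\qquad j_0\le j\le n.
\]
Let $\tilde\zeta_j$ be $\zeta_j(t_{j-1})$ with $\chi_j(L_s)$ replaced by $1$ for $s\in[\tau_j,2\tau_j]$. The two agree on $E$. For $j_0<j\le n+1$ put
\[
W_j:=\xi_{j-1}\big(v_j\cdot D_{t_j}+\mathrm{Re}(A_j\tilde\zeta_j)\big).
\]
By \eqref{disp},
\begin{equation}\label{W}
|\xi_{j-1}v_j\cdot D_{t_{j-1}}-W_j|\le2\xi_j^{3\eta-\beta'}\quad\text{on }\Omega_0.
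\end{equation}

\medskip\noindent{\it Step 4: the separation is passed to the next scale.}
Let $\mathcal F_t$ be the filtration of $L$, and put $H_j:=\{|A_j|\ge j^{-2}\}\in\mathcal F_{t_j}$. Fix an integer $1\le k\le j^2$, and condition on $\mathcal F_{t_j}$. The interval $[\tau_j,2\tau_j]$ contains $q:=\lfloor\tau_j\xi_j^\alpha\rfloor$ consecutive intervals of length $\xi_j^{-\alpha}$. By scaling, the contribution of each of them to $kW_j$ has the form $\mu I_\phi$, where
\[
\mu=k|A_j|\xi_{j-1}\xi_j^{-\beta'-\alpha}=k|A_j|\xi_j^{\eta-\alpha/2}\le1.
\]
Apply the Markov property and Lemma \ref{twist} on these intervals, starting from the last one. On $H_j$ we have $q\mu^2\ge\frac12\tau_jj^{-4}\xi_j^{2\eta}\ge\xi_j^\eta$, and so
\[
|\E[\e^{\ii kW_j}\mid\mathcal F_{t_j}]|\le(1-c\mu^2)^q\le\exp(-c\xi_j^\eta).
\]
The Fej\'er kernel $\sum_{|k|<j^2}(1-|k|/j^2)\e^{\ii kx}$ is nonnegative. It is at least $4j^2/\pi^2$ when $\mathrm{dist}(x,2\pi\mathbb Z)\le\pi j^{-2}$. Therefore
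\begin{equation}\label{anti}
\P\big(H_j\cap\{\mathrm{dist}(W_j,2\pi\mathbb Z)\le\pi j^{-2}\}\big)\lesssim j^{-2}+\exp(-c\xi_j^\eta)\lesssim j^{-2}.
\end{equation}
On the other hand,
\[
|A_{j-1}|\ge\tfrac2\pi\,\mathrm{dist}(\xi_{j-1}v_j\cdot D_{t_{j-1}},2\pi\mathbb Z).
\]
By \eqref{W} and $3\eta<\beta'$, the event $\Omega_0\cap H_j\cap H_{j-1}^c$ is contained in the event in \eqref{anti}. The event $H_{n+1}$ is sure. So for $j_0$ large,
\[
\P(\Omega_0\cap H_{j_0})\ge\tfrac34-C\sum_{j>j_0}j^{-2}\ge\tfrac12.
\]
On this event,
\[
|X^{\eps_{n+1}}_{t_*}-X^{\eps_n}_{t_*}|=|D_{t_*}|\ge|A_{j_0}|/\xi_{j_0}\ge j_0^{-2}\xi_{j_0}^{-1}=:c.
\]
This proves \eqref{fail}.

\medskip\noindent{\it Step 5: nonuniqueness.}
The processes $X^\eps-L$ are uniformly Lipschitz. Hence the triples $(X^{\eps_n}-L,X^{\eps_{n+1}}-L,L)$ are tight, with the uniform topology on the first two components. Let $(Y,Y',L)$ be a limit in law. Independence of the future increments of $L$ from the past of the triple is preserved in the limit. So $L$ is an $\alpha$-stable process for the joint filtration. For each $s>0$ we have $b(s/\eps,\cdot)\to\bar b$ uniformly. Thus both $L+Y$ and $L+Y'$ solve \eqref{av}. By \eqref{fail} and the portmanteau theorem, $\P(|Y_{t_*}-Y'_{t_*}|\ge c)\ge\frac12$. Hence pathwise uniqueness fails. \qed

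\begin{thebibliography}{99}
\bibitem{Ap} D. Applebaum, \emph{L\'evy processes and stochastic calculus}, 2nd ed., Cambridge University Press, 2009.
\bibitem{ABM} S. Athreya, O. Butkovsky and L. Mytnik, Strong existence and uniqueness for stable stochastic differential equations with distributional drift, \emph{Ann. Probab.} 48 (2020).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{BM} N. N. Bogolyubov and Y. A. Mitropolskii, \emph{Asymptotic methods in the theory of non-linear oscillations}, Gordon and Breach, 1961.
\bibitem{CSZ} Z.-Q. Chen, R. Song and X. Zhang, Stochastic flows for L\'evy processes with H\"older drifts, \emph{Rev. Mat. Iberoam.} 34 (2018).
\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes, \emph{Trans. Amer. Math. Soc.} 374 (2021); see also arXiv:1709.04632.
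\bibitem{CHR} M. Cheng, Z. Hao and M. R\"ockner, Strong and weak convergence for averaging principle of DDSDE with singular drift, arXiv:2207.12108.
\bibitem{CHZ} M. Cheng, Z. Hao and X. Zhang, Averaging principle for SDEs with singular drifts driven by $\alpha$-stable processes, arXiv:2409.12706.
\bibitem{CoHR} M. Colombo, E. Hess-Childs and K. Rowan, Effective Lagrangian regularity and the uniqueness threshold for random H\"older velocity fields, arXiv:2608.05931.
\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.
\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).
\bibitem{Le} E. Lenglart, Relation de domination entre deux processus, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977).
\bibitem{Li} D. Li, On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities, arXiv:1212.0183.
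\bibitem{LZ} C. Ling and G. Zhao, Nonlocal elliptic equation in H\"older space and the martingale problem, \emph{J. Differential Equations} 314 (2022).
\bibitem{LuZh} J. Lu and H. Zhao, Strong averaging principle for multiscale time-inhomogeneous SDEs with multiplicative $\alpha$-stable noises, arXiv:2608.06011.
\bibitem{LuoZ} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.
\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes, \emph{Osaka J. Math.} 49 (2012), 421--447.
\bibitem{RSX} M. R\"ockner, X. Sun and L. Xie, Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients, arXiv:1907.09256.
\bibitem{SX} R. Song and L. Xie, Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients, \emph{J. Differential Equations} 362 (2023).
\bibitem{SW} X. Su and T. Wang, Strong convergence rate for non-autonomous slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes, arXiv:2611.32058.
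\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974).
\bibitem{YY} Q.-C. Yang and K. Yin, Strong and weak convergence rates for slow-fast system driven by multiplicative L\'evy noises, arXiv:2603.03974.
\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Mat. Sb.} 93(135) (1974), 129--149.
\end{thebibliography}

\end{document}
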